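\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\def\ep{\varepsilon}
\def\R{\mathbb R}
\def\cN{\mathcal N}
\def\cL{\mathcal L}
\def\cA{\mathcal A}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{cla}[theo]{Claim}
\newtheorem{assumption}[theo]{Assumption}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\title{Where accelerating invasions driven by fast diffusion\\ and reactive growth are exactly located}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study monostable equations with fast diffusion and a weak Allee effect, in the regime where diffusion and growth together accelerate the invasion. Alfaro and Giletti found the order of magnitude of the position of the level sets. We obtain the exact constant in the whole regime, critical tails included. For light tails we then locate the level sets up to an error $o(1)$. A new threshold on the Allee effect appears: below it, the constant term of the expansion is exactly the right endpoint of the initial support. For subcritical algebraic tails we find the exact order of the correction. The proofs rely on sub and supersolutions for the equation satisfied by the level sets.
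\end{abstract}

\section{Introduction}\label{s:intro}

The subject of this paper is the large time {\it position of the level sets} of the solution $u(t,x)$ to
\begin{equation}\label{eq}
\partial_t u=\partial_{xx}(u^m)+f(u),\quad t>0,\ x\in\R,
\end{equation}
starting from a front-like datum $u_0$. The model nonlinearity is $f(s)=rs^\beta(1-s)$. We always assume
\begin{equation}\label{range}
0<m<1,\qquad 1<\beta<2-m,
\end{equation}
and we set
$$
\sigma:=\frac{\beta-m}{2(\beta-1)}>1,\qquad \alpha_*:=\frac{2}{\beta-m}.
$$

Let us first review what is known when $u_0$ decays like $x^{-\alpha}$ at $+\infty$.

$\bullet$ Without Allee effect ($\beta=1$), the level sets move exponentially fast. This is due to Hamel and Roques \cite{HR} for $m=1$; see \cite{KM}, \cite{AV}, \cite{AG1} for nonlinear diffusion.

$\bullet$ With an Allee effect ($\beta>1$), acceleration was characterized in \cite{Alf} for $m=1$ and in \cite{AG1} for $m\neq1$; see \cite{BCL} for nonlocal dispersal. Under \eqref{range}, if $\alpha<\alpha_*$, the position is given at leading order by the equation without diffusion \cite{AG1}.

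$\bullet$ The remaining case, namely \eqref{range} and $u_0=O(x^{-\alpha})$ with $\alpha\ge\alpha_*$, is treated by Alfaro and Giletti in \cite[Theorem 1.3]{AG2}. They bound the level sets from below by $(1-\ep)z_0t^\sigma$ and from above by $Ct^{\sigma+\ep}$. For $\alpha\ge\frac2{1-m}$ their upper bound becomes $(1+\ep)\overline{z_0}t^\sigma$, and a bound $Ct^\sigma$ is sketched for the other values of $\alpha$. Here $z_0$ and $\overline{z_0}$ are blow-up points of self-similar profiles whose uniqueness is left open, and $\overline{z_0}$ involves $\sup f(s)/s^\beta$. The two constants can be matched by scaling if $\alpha\ge\frac2{1-m}$ and this supremum is the limit at $s=0$. Even then, the precision is $o(t^\sigma)$. We know of no later improvement.

\medskip

We work under the hypotheses of \cite{AG2}, which can be written as follows.

\begin{assumption}[Initial condition]\label{ass:u0}
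The function $u_0:\R\to[0,1]$ is uniformly continuous, $\liminf_{x\to-\infty}u_0(x)>0$, and
$$
0\le\underline A:=\liminf_{x\to+\infty}x^{\alpha_*}u_0(x)\le\overline A:=\limsup_{x\to+\infty}x^{\alpha_*}u_0(x)<+\infty .
$$
\end{assumption}

\begin{assumption}[Nonlinearity]\label{ass:f}
The function $f\in C^1([0,1])$ vanishes at $0$ and $1$, is positive in between, and
$$
0<\underline r:=\liminf_{s\to0}s^{-\beta}f(s)\le\overline r:=\limsup_{s\to0}s^{-\beta}f(s)<+\infty .
$$
\end{assumption}

We recall from \cite{AG1}, \cite{AG2} that, for $t>0$, the solution is classical, takes values in $(0,1)$ and tends to $0$ as $x\to+\infty$. Moreover $u(t,\cdot)\to1$ as $t\to+\infty$, uniformly on left half-lines. By comparison with a solution that is nonincreasing in $x$, there is also $x_-\in\R$ such that
\begin{equation}\label{left}
\inf\{u(t,x):t\ge0,\ x\le x_-\}>0.
\end{equation}
For $\lambda\in(0,1)$ we let
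$$
x^-(t,\lambda):=\inf\{x:u(t,x)\le\lambda\},\qquad x^+(t,\lambda):=\sup\{x:u(t,x)\ge\lambda\}.
$$
For large $t$, these are the two extreme points of the level set $E_\lambda(t):=\{x:u(t,x)=\lambda\}$.

Our first result needs no further hypothesis.

\begin{theo}[The exact spreading constant]\label{th:1}
There is a continuous function $\mathsf z:(0,+\infty)\times[0,+\infty)\to(0,+\infty)$, increasing in each variable and depending only on $m$ and $\beta$, such that for all $\lambda\in(0,1)$
$$
\mathsf z(\underline r,\underline A)\le\liminf_{t\to+\infty}\frac{x^-(t,\lambda)}{t^\sigma}\le\limsup_{t\to+\infty}\frac{x^+(t,\lambda)}{t^\sigma}\le\mathsf z(\overline r,\overline A).
$$
In particular, if $\underline r=\overline r=r$ and $\underline A=\overline A=A$, then $x^\pm(t,\lambda)\sim\mathsf z(r,A)t^\sigma$. In this case $t^{\frac1{\beta-1}}u(t,t^\sigma x)$ converges, locally uniformly for $x>\mathsf z(r,A)$, to the profile of a self-similar solution of $\partial_tw=\partial_{xx}(w^m)+rw^\beta$ determined by $r$ and $A$.
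\end{theo}

To go beyond the leading order we require, for some $r>0$ and $\delta>\frac{\beta-m}2$,
\begin{equation}\label{f-fine}
f'(s)=r\beta s^{\beta-1}+O(s^{\beta-1+\delta})\quad\text{as }s\to0 .
\end{equation}
This holds with $\delta=1$ whenever $f(s)/s^\beta$ is $C^1$ up to $0$, hence for the model nonlinearity. As $\delta>\beta-1$, we can define
$$
\tau(\lambda):=\lim_{s\to0}\left(\int_s^\lambda\frac{dv}{f(v)}-\frac1{r(\beta-1)s^{\beta-1}}\right).
$$
Our main result reads as follows.

\begin{theo}[Position of the level sets up to $o(1)$]\label{th:2}
Assume \eqref{f-fine} and $\overline A=0$. Then there is $x_\infty\in(-\infty,+\infty]$ such that, for all $\lambda\in(0,1)$,
$$
D^\pm_\lambda(t):=x^\pm(t,\lambda)-\mathsf z(r,0)\big(t-\tau(\lambda)\big)^\sigma\longrightarrow x_\infty\quad\text{as }t\to+\infty .
$$
If moreover
$$
\beta\le\beta_c:=\frac{3-m^2}2,
$$
then $x_\infty=\sup\{x:u_0(x)>0\}$.
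\end{theo}

Notice that $1<\beta_c<2-m$. The next theorem shows that $x_\infty$ is finite, for every $\beta$, when $u_0$ vanishes near $+\infty$, and it quantifies the effect of an algebraic tail. For $\alpha>\alpha_*$, let $\kappa:=\frac1\alpha-\frac{1-m}2$, let $j$ be the only positive root of
\begin{equation}\label{def:j}
4\kappa j(\kappa j-m)=(1-m^2)(2-j),\qquad\text{and let}\qquad\theta:=\sigma-\sigma j\left(1-\frac{\alpha_*}\alpha\right).
\end{equation}
Let $\Theta(t)$ stand for $t^\theta$, $\ln t$ or $1$, according to whether $\theta>0$, $\theta=0$ or $\theta<0$.

\begin{theo}[The correction due to algebraic tails]\label{th:3}
Assume \eqref{f-fine} and $u_0(x)=O(x^{-\alpha})$ as $x\to+\infty$, with $\alpha>\alpha_*$. Let $\lambda\in(0,1)$. There is $C>0$ such that, for large $t$:
\begin{itemize}
\item[$(i)$] $-C\le D^-_\lambda(t)\le D_\lambda^+(t)\le C\Theta(t)$;
\item[$(ii)$] if $\theta\ge0$, $u_0>0$ and $\liminf_{x\to+\infty}x^\alpha u_0(x)>0$, then $D_\lambda^-(t)\ge\Theta(t)/C$.
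\end{itemize}
If $\beta\le\beta_c$ then $\theta>0$. If $\beta>\beta_c$ then $\theta$ has the sign of $\alpha_c-\alpha$, where
$$
\alpha_c:=\alpha_*\,\frac{\beta^2+m^2-2}{2\beta+m^2-3}.
$$
\end{theo}

\begin{rem}
For data vanishing near $+\infty$, we thus have
$$
x^\pm(t,\lambda)=\mathsf z(r,0)(t-\tau(\lambda))^\sigma+x_\infty+o(1),
$$
although the width of the front grows like $t^{\sigma-1}$. In contrast with the Fisher-KPP equation \cite{Bra}, there is no logarithmic delay. The threshold $\beta_c$ is optimal, since for $\beta>\beta_c$ the shift $x_\infty$ is finite for positive data with $\alpha>\alpha_c$. We do not identify the constant in front of $\Theta$, and for $\overline A>0$ we only treat the leading order.
\end{rem}

The use of a self-similar solution that blows up on a moving point comes from \cite{AG2}, which follows \cite{KM}. We combine it with the classical exchange of the roles of $x$ and $u$, and with barriers whose corrections are integrable in time, in the spirit of \cite{FM}. The displacement of the level sets then almost solves a linear drift-diffusion equation, whose drift at infinity changes sign at $\beta=\beta_c$. Its treatment is inspired by the Lyapunov function criteria for the recurrence of diffusions \cite{Kha}.

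\medskip

The plan is the following. Section \ref{s:self} presents the self-similar solutions we need. Theorems \ref{th:1}, \ref{th:2} and \ref{th:3} are proved in Sections \ref{s:th1}, \ref{s:th2} and \ref{s:th3}. The self-similar solutions are constructed in Section \ref{s:construction}. We write $F\asymp G$ when $F/G$ lies between two positive constants.

\section{A family of self-similar solutions}\label{s:self}

With $\varrho:=r(\beta-1)$, the change of unknown
\begin{equation}\label{scaling}
u(t,x)\leftarrow u(t/\varrho,x/\sqrt\varrho)
\end{equation}
replaces $f$ by $f/\varrho$, so that we can focus on $r=\frac1{\beta-1}$. We set
$$
a:=\frac m{\beta-1},\qquad b:=\sigma-\frac12=\frac{1-m}{2(\beta-1)}>\frac12,\qquad C_m:=\frac{2m(1+m)}{1-m}.
$$
We describe a self-similar solution $w$ of $\partial_tw=\partial_{xx}(w^m)+\frac1{\beta-1}w^\beta$ through its level sets, that is by the relation $x=t^\sigma Z(w^{1-\beta}/t)$ with $Z'>0$. The equation becomes (see subsection \ref{ss:level})
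\begin{equation}\label{ode}
my^{2b-1}\big(yZ''+(a+1)Z'\big)=(Z')^2\big(\sigma Z-(1+y)Z'\big),\quad y>0 .
\end{equation}
The following is proved in Section \ref{s:construction}.

\begin{prop}[The profiles]\label{prop:Z}
For each $z>0$, \eqref{ode} has a unique solution $Z_z\in C^1([0,+\infty))\cap C^2((0,+\infty))$ with $Z_z(0)=z$ and $Z_z'(0)=\sigma z$. It satisfies $Z_z'>0$, $Z_z(y)$ is continuous in $(z,y)$, and as $y\to0$
\begin{equation}\label{Z-zero}
Z_z=z(1+y)^\sigma+O(y^{2b}),\quad Z_z'=\sigma z(1+y)^{\sigma-1}+O(y^{2b-1}),\quad yZ_z''=O(1).
\end{equation}
There is $z_*>0$ with the following properties.
\begin{itemize}
\item[$(i)$] If $z<z_*$, then $Z_z$ is bounded.
\item[$(ii)$] If $z\ge z_*$, then $\ell(z):=\lim_{y\to+\infty}y^{-\sigma}Z_z(y)$ exists, and $\ell$ is an increasing homeomorphism from $[z_*,+\infty)$ onto $[0,+\infty)$.
\item[$(iii)$] For $Z=Z_{z_*}$, the functions $y^{-2b}Z^2$, $yZ'/Z$, $yZ''/Z'$ tend to $C_m$, $b$, $b-1$ as $y\to+\infty$, with errors $O(y^{-c_0})$ for some $c_0\in(0,\frac1{4\sigma}]$. Their derivatives with respect to $\ln y$ are bounded near $+\infty$.
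\end{itemize}
\end{prop}

The function in Theorem \ref{th:1} is
\begin{equation}\label{def:z}
\mathsf z(r,A):=\varrho^b\,\ell^{-1}\big(\sqrt\varrho\,A^{1/\alpha_*}\big),\qquad\varrho=r(\beta-1).
\end{equation}

\noindent{\bf The linearized operator.} A dot denotes $y\frac d{dy}$. With $Z=Z_{z_*}$, we define
$$
\cA h:=k\ddot h+d\dot h,\qquad k(y):=\frac{my^{2b-2}}{(Z')^2},\qquad d(y):=1+\frac1y-k(y)\Big(\frac{2yZ''}{Z'}+a+2\Big).
$$
As $y\to0$ we have $yk\to0$ and $yd\to1$, so that
\begin{equation}\label{A-zero}
\cA h(y)\to h'(0)\quad\text{for every }h\in C^2([0,+\infty)).
\end{equation}
As $y\to+\infty$, the coefficients $k$ and $d$ tend, with errors $O(y^{-c_0})$, to
$$
k_\infty=\frac{2(\beta-1)^2}{1-m^2},\qquad d_\infty=1-k_\infty(2b+a)=\frac{2(\beta_c-\beta)}{1-m^2}.
$$
Hence, for $h=y^\gamma$ or $h=(1+y)^\gamma$,
\begin{equation}\label{A-infty}
\cA h=\big(P(\gamma)+O(y^{-c_0})\big)h\quad\text{as }y\to+\infty,\qquad P(\gamma):=k_\infty\gamma^2+d_\infty\gamma .
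\end{equation}

\section{Proof of the exact spreading constant}\label{s:th1}

\subsection{The equation for the level sets}\label{ss:level}

Let $g\in C^1([0,1])$ vanish at $0$, be positive on $(0,1]$, and satisfy \eqref{f-fine} with $r=\frac1{\beta-1}$. We label the level $s\in(0,1]$ by
$$
\mathsf q(s):=s^{1-\beta}-\int_0^s\Big(\frac1{g(v)}-\frac{\beta-1}{v^\beta}\Big)dv=s^{1-\beta}\big(1+O(s^\delta)\big).
$$
Let $q_0:=\mathsf q(1)$ and let $U:[q_0,+\infty)\to(0,1]$ be the inverse of $\mathsf q$, so that $U'=-g(U)$. If $X(t,q)$ satisfies $X_q>0$, the relation $v(t,X(t,q))=U(q)$ defines a function $v$. The chain rule gives
$$
\partial_tv-\partial_{xx}(v^m)-g(v)=\frac{g(v)}{X_q}\,\cN X,\qquad
\cN X:=X_t-X_q-\mathcal D(q)\frac{X_{qq}}{X_q^2}-\frac{\mathcal B(q)}{X_q},
$$
where $\mathcal D$ and $\mathcal B$ are the values of $ms^{m-1}$ and $(ms^{m-1}g(s))'$ at $s=U(q)$. As $q\to+\infty$,
\begin{equation}\label{DB}
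\mathcal D=mq^{2b}\big(1+O(q^{-\frac\delta{\beta-1}})\big),\qquad\mathcal B=m(a+1)q^{2b-1}\big(1+O(q^{-\frac\delta{\beta-1}})\big).
\end{equation}
If $g(s)=\frac{s^\beta}{\beta-1}$ near $0$, the error terms vanish for large $q$. Without them, $\cN(t^\sigma Z(q/t))=0$ is exactly \eqref{ode}.

\medskip

\noindent{\bf Comparison.} We call $X$ an {\it upper barrier} if $X_q>0$, $\cN X\ge0$, and $g\ge f$ on the levels involved. We call it a {\it lower barrier} if $X_q>0$, $\cN X\le0$, and $g\le f$ on these levels. The domains of our barriers are piecewise smooth and their time sections are intervals. The function $v$ is then a supersolution (resp. subsolution) of \eqref{eq} in the region swept by $(t,X(t,q))$, and the usual comparison principle applies there.

As in \cite{HP}, no condition is needed at $x=\pm\infty$. Indeed, let $\phi$ be the positive part of the difference between a subsolution and a supersolution that are ordered on the boundary. Kato's inequality shows that its integral $I$ against a suitable cut-off of width $n$ satisfies $I'\le CI+Cn^{-1-m}I^m$, and $n\to+\infty$ gives $\phi=0$.

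In particular, for an upper barrier the inequality $x^+(t,U(q))\le X(t,q)$ propagates from the parabolic boundary to the whole domain, and nothing has to be checked at $q=q_0$. The same holds for $x^-(t,U(q))\ge X(t,q)$ with a lower barrier, and nothing has to be checked at $q=+\infty$.

\medskip

\noindent{\bf Approximate solutions.} Let $\chi_0$ be smooth, equal to $0$ for $q\le1$ and to $1$ for $q\ge2$. We define
$$
X^z(t,q):=\chi_0(q)\,t^\sigma Z_z(q/t)+(1-\chi_0(q))\,z(t+q)^\sigma .
$$
From \eqref{Z-zero} and $\sigma-2b=1-\sigma$ we get, as $t\to+\infty$ with $q$ bounded,
\begin{equation}\label{inner}
X^z=z(t+q)^\sigma+O(t^{1-\sigma}),\quad X^z_q\asymp t^{\sigma-1},\quad X^z_{qq}=O(t^{\sigma-1}),\quad\cN X^z=O(t^{1-\sigma}).
\end{equation}

Lower barriers will stay below a level $\Lambda\in(0,1)$. Let $q_1:=\mathsf q(\Lambda)$. Let $\chi\ge0$ be smooth and nonincreasing on $(q_1,+\infty)$, equal to $-\ln(q-q_1)$ near $q_1$ and to $0$ for $q\ge q_1+1$. Then $|\chi''|\le C(1+\chi'^2)$. Hence, if $X_q\asymp t^{\sigma-1}$ and $X_{qq}=O(t^{\sigma-1})$ for $q\le q_1+1$, we have there, for large $t$,
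\begin{equation}\label{cap}
\cN(X-\chi)\le\cN X-|\chi'|+Ct^{1-\sigma}(1+|\chi'|)\le\cN X+Ct^{1-\sigma}.
\end{equation}

In the rest of this section, $\lambda(t)$ is a level that stays away from $1$ and satisfies $\lambda(t)^{1-\beta}/t\to y\in[0,+\infty)$ as $t\to+\infty$.

\subsection{Lower bound on the level sets}

Fix $r<\underline r$ and perform the scaling \eqref{scaling}. Take $\Lambda\in(\sup\lambda,1)$, and $g$ equal to $\frac{s^\beta}{\beta-1}$ near $0$ with $g\le f$ on $[0,\Lambda]$. Choose $t_0>0$ such that $\liminf_{x\to-\infty}u(t_0,x)>\Lambda$. Then $x^-(t_0,U(q))$ is bounded from below for $q\ge q_1$.

If $\underline A=0$, we pick any $z<z_*$, so that $Z_z$ is bounded. If $\underline A>0$, we pick $z>z_*$ with $\ell(z)<\underline A^{1/\alpha_*}$. In the latter case, for $A'<\underline A$ and $K$ large, the stationary subsolution $A'(x+K)^{-\alpha_*}$ stays below $u$ on a right half-line up to time $t_0$. Since $u(t_0,\cdot)>0$, this gives $\liminf_{q\to+\infty}q^{-\sigma}x^-(t_0,U(q))>\ell(z)$.

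In both cases, by \eqref{inner} and \eqref{cap}, the function $X^z(t+T,q)-t-\chi(q)-M$ is a lower barrier on $\{t>t_0,\,q>q_1\}$ if $T$ is large. It is below $x^-(t_0,U(q))$ at $t=t_0$ if $M$ is large. Since $\sigma>1$, comparison gives, in the original variables,
\begin{equation}\label{low1}
\liminf_{t\to+\infty}t^{-\sigma}x^-(t,\lambda(t))\ge\varrho^bZ_z(y/\varrho).
\end{equation}
Here $z$ may be arbitrarily close to $\ell^{-1}(\sqrt\varrho\,\underline A^{1/\alpha_*})$.

\subsection{Upper bound on the level sets}

Fix $r>\overline r$ and perform the scaling. Take $g\ge f$ equal to $\frac{s^\beta}{\beta-1}$ near $0$, and $z>z_*$ with $\ell(z)>\overline A^{1/\alpha_*}$. By \eqref{inner}, $X^z(t+T,q)+t+M$ is an upper barrier on $\{t>0,\,q>q_0\}$ if $T$ is large. At $t=0$ it is equivalent to $\ell(z)q^\sigma$ as $q\to+\infty$, so it is above $x^+(0,U(q))$ if $M$ is large. In the original variables we obtain
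\begin{equation}\label{up1}
\limsup_{t\to+\infty}t^{-\sigma}x^+(t,\lambda(t))\le\varrho^bZ_z(y/\varrho)\quad\text{for all }z>\ell^{-1}\big(\sqrt\varrho\,\overline A^{1/\alpha_*}\big),
\end{equation}
as well as
\begin{equation}\label{crude}
x^+(t,\lambda)\le C(t+\lambda^{1-\beta})^\sigma\quad\text{for all }t\ge0,\ \lambda\in(0,1).
\end{equation}

We now let $r$ and $z$ tend to their limiting values in \eqref{low1} and \eqref{up1}. Constant levels correspond to $y=0$ and give the first part of Theorem \ref{th:1}. When $\underline r=\overline r$ and $\underline A=\overline A$, the two bounds coincide for every $y>0$. This is the convergence to the profile $\varphi$ defined by $\varphi(\varrho^bZ_z(y/\varrho))=y^{-\frac1{\beta-1}}$, with $z=\ell^{-1}(\sqrt\varrho A^{1/\alpha_*})$. \qed

\section{Proof of the main result}\label{s:th2}

In this section and the next, \eqref{f-fine} holds with $r=\frac1{\beta-1}$, and $\overline A=0$. Given $\lambda$, we fix $\Lambda\in(\lambda,1)$ with $\int_\lambda^\Lambda\frac{ds}{f(s)}\ge1$, and $g\ge f$ with $g=f$ on $[0,\Lambda]$. Then $q_\lambda:=\mathsf q(\lambda)=-\tau(\lambda)\ge q_1+1$. We write $Z=Z_{z_*}$, $X^*=X^{z_*}$ and
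$$
\xi^\pm(t,q):=x^\pm(t,U(q))-X^*(t,q).
$$
By \eqref{inner}, $D_\lambda^\pm(t)=\xi^\pm(t,q_\lambda)+o(1)$. From now on we use the notation
$$
p:=q-q_0+1,\quad y:=\frac pt,\quad\Omega_R:=\{t>0,\ q>q_0,\ \max(t,p)>R\},\quad[\xi]:=p|\xi_q|+p^2|\xi_{qq}|,
$$
where $R$ is large. Lower barriers and $\xi^-$ are only considered for $q>q_1$.

By \eqref{left} and invasion, $x^-(t,U(q))\ge x_-$ on $\overline{\Omega_R}$. In view of \eqref{crude}, $\xi^+$ and $-\xi^-$ are thus bounded from above on bounded subsets of $\overline{\Omega_R}$. Moreover \eqref{low1}, \eqref{up1} and the monotonicity of $x^\pm$ in the level give, for each $Y>0$,
\begin{equation}\label{first}
\xi^+\le o(t^\sigma)\quad\text{and}\quad\xi^-\ge-o(t^\sigma)\quad\text{as }t\to+\infty,\text{ uniformly for }y\le Y.
\end{equation}

\subsection{Accurate sub and supersolutions}

Fix $\delta_0\in(0,\frac12]$ with $2\delta_0\le\sigma-1$ and $\sigma+\delta_0\le\frac\delta{\beta-1}$. We define the linear operator $\cL$ by $t\cL=\partial_s-\cA$ in the variables $(s,y)=(\ln t,p/t)$.

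\begin{lem}[Reduction to a linear inequality]\label{lem:barrier}
There are $C_0>0$ and $y_0\in(0,1)$, with $C_0y_0^{2b-1}\le\frac1{10}$, such that the following holds. For $y_1\in(0,y_0]$, set
$$
\cL_1\xi:=\begin{cases}\xi_t-\xi_q-C_0y^{2b-1}[\xi]/p&\text{if }y\le y_1,\\ \cL\xi&\text{if }y>y_1.\end{cases}
$$
Given $M>0$, for all large $R$ there is a function $\Xi$ on $\Omega_R$, with $\sup|\Xi|\to0$ as $R\to+\infty$, such that for any function $\xi$ and
\begin{equation}\label{barriers}
\overline X:=X^*+\xi+\Xi,\qquad\underline X:=X^*-\xi-\Xi-\chi,
\end{equation}
we have $\overline X_q>0$, $\underline X_q>0$ and
\begin{equation}\label{key}
\cN\overline X,\ -\cN\underline X\ \ge\ \cL_1\xi+\mathbf 1_{\{y>y_1\}}\left(\frac M{t^{1/2}p^{1/2+\delta_0}}-C_1\frac{[\xi]}t\Big(\frac1p+\frac{[\xi]}{X^*}\Big)\right)
\end{equation}
at every point of $\Omega_R$ where $[\xi]\le\frac14pX_q^*$. The constant $C_1$ depends on $y_1$, but not on $M$, $R$ or $\xi$.
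\end{lem}

\begin{proof}
By Proposition \ref{prop:Z} and \eqref{inner}, we have in $\Omega_R$
\begin{equation}\label{sizes}
X^*\asymp t^\sigma(1+y)^b,\qquad X_q^*\asymp t^{\sigma-1}(1+y)^{b-1},\qquad p|X^*_{qq}|\le CX^*_q .
\end{equation}
With \eqref{DB} and \eqref{inner}, this gives $|\cN X^*|\le Cp^{\sigma-2-\delta_0}/X_q^*$. Therefore
\begin{equation}\label{residual}
|\cN X^*|\le Ct^{-1-\delta_0}y^{\delta_0-1}\ \text{ if }y\le1,\qquad|\cN X^*|\le C(y_1)\,t^{-1/2}p^{-1/2-\delta_0}\ \text{ if }y\ge y_1.
\end{equation}

Let $\phi$ satisfy $[\phi]\le\frac12pX_q^*$. When $X^*$ is replaced by $X^*+\phi$, the last two terms of $\cN$ vary by at most $Cp^{2b-2}[\phi]/(X_q^*)^2$. Hence
\begin{equation}\label{lin1}
|\cN(X^*+\phi)-\cN X^*-\phi_t+\phi_q|\le C_0y^{2b-1}[\phi]/p\quad\text{if }y\le1,
\end{equation}
which fixes $C_0$, and then $y_0$. If $y\ge y_1$, then $p$ is large, $pX_q^*\asymp X^*$ and $p^{2b-2}/(X_q^*)^2\asymp1/t$. The linearization of $\cN$ at $X^*$ is
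$$
\phi_t-\phi_q-\frac{\mathcal D}{(X_q^*)^2}\phi_{qq}+\Big(\frac{2\mathcal DX^*_{qq}}{(X_q^*)^3}+\frac{\mathcal B}{(X_q^*)^2}\Big)\phi_q .
$$
It becomes $\cL\phi$ if we drop the errors in \eqref{DB} and replace $q$ by $p$ in the coefficients. By Proposition \ref{prop:Z} $(iii)$, this costs $O([\phi]/(tp))$. Taylor's formula then yields
\begin{equation}\label{lin2}
|\cN(X^*+\phi)-\cN X^*-\cL\phi|\le C_1\frac{[\phi]}t\Big(\frac1p+\frac{[\phi]}{X^*}\Big)\quad\text{if }y\ge y_1.
\end{equation}

Let $\psi$ be smooth on $(0,+\infty)$, with $\psi(y)=y^{\delta_0}$ for $y\le1$ and $\psi(y)=0$ for $y\ge2$. We set
$$
\Xi:=-K_1t^{-\delta_0}\psi(y)+K_2\int_0^tv^{-1/2}(R+v)^{-1/2-\delta_0}dv .
$$
For fixed $K_1$, $K_2$ and large $R$, we have $|\Xi|\le CR^{-\delta_0}$ and $[\Xi]\le\frac14pX_q^*$ in $\Omega_R$. We may therefore take $\phi=\pm(\xi+\Xi)$ above.

\smallskip\noindent{\bf The zone $y\le y_1$.} Here $\Xi_t\ge0$ and $[\Xi]\le2p|\Xi_q|$. The contribution of $\Xi$ through \eqref{lin1} is thus at least $\frac45|\Xi_q|=\frac45K_1\delta_0t^{-1-\delta_0}y^{\delta_0-1}$. For $K_1$ large, it absorbs \eqref{residual}. Since $2\delta_0\le\sigma-1$, it also absorbs the error in \eqref{cap}, which only occurs for bounded $q$.

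\smallskip\noindent{\bf The zone $y>y_1$.} The first term of $\Xi$ contributes $O(K_1t^{-1-\delta_0})\mathbf 1_{\{y\le2\}}$ through \eqref{lin2}. Since $R+t\le Cp$, the second one contributes at least $K_2t^{-1/2}p^{-1/2-\delta_0}/C$. Thus \eqref{key} holds for $K_2$ large, independently of $R$.
\end{proof}

\begin{cor}[Admissible perturbations]\label{cor:adm}
Let $y_1\in(0,y_0]$ and $M'>0$. For $R$ large, depending only on $y_1$ and $M'$, the function $\Xi$ can be chosen so that \eqref{barriers} are an upper and a lower barrier wherever $[\xi]\le M'\min(t,1)$ and $\cL_1\xi\ge0$ in $\Omega_R$. For $y\le y_1$, the inequality $\cL_1\xi\ge0$ follows from
\begin{equation}\label{near}
\xi_q\le0,\qquad\xi_t\ge\tfrac12\xi_q,\qquad[\xi]\le5p|\xi_q| .
\end{equation}
\end{cor}

\begin{proof}
By \eqref{sizes}, $[\xi]\le\frac14pX_q^*$ for large $R$. The negative term in \eqref{key} is $O(t^{-1/2}(p^{-1}+p^{-b}))$ and $\min(1,b)\ge\frac12+\delta_0$, so it suffices to take $M$ large. The last assertion comes from $C_0y_0^{2b-1}\le\frac1{10}$.
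\end{proof}

\subsection{The tail at small times}

Let $x_0:=\sup\{x:u_0(x)>0\}\le+\infty$.

\begin{lem}[The tail records the edge of the support]\label{lem:short}
Let $\ep>0$ and let $x_1$ satisfy $u_0(x_1)>0$. There is $t_1\in(0,1)$ such that
$$
x_1-\ep\le\xi^-(t_1,q)\le\xi^+(t_1,q)\le x_0+\ep\quad\text{for all large }q.
$$
Moreover $\xi^-+\chi$ is bounded from below, uniformly in $q>q_1$, for large $t$.
\end{lem}

\begin{proof}
We apply Corollary \ref{cor:adm} with constant $\xi$, on $\{0<t\le t_1,\ p>R\}$. We take $R$ so large that $|\Xi|\le\ep$ and that the level $U_R$ corresponding to $p=R$ is less than $u_0(x_1)$. Notice that $X^*$ and $\Xi$ tend to $0$ as $t\to0$, locally uniformly in $p\ge R$.

The subsolution associated with $X^*+x_1-\Xi$ is at most $U_R$, and it tends to $0$ as $t\to0$ for $x>x_1$. Its lateral boundary starts from $(0,x_1)$, so that $u>U_R$ there if $t_1$ is small. It thus lies below $u$ up to time $t_1$. Since $u(t_1,\cdot)$ has a positive infimum on each left half-line, $\xi^-(t_1,q)\ge x_1-\ep$ for large $q$.

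If $x_0<+\infty$, we use $X^*+x_0+\Xi$. At $t=0$ the boundary of the swept region is $[x_0,+\infty)$, where $u_0=0$. On its lateral boundary, $u<U_R$ if $t_1$ is small. This gives the upper bound.

Finally, $\xi^-$ is now bounded from below on the parabolic boundary of $\Omega_R\cap\{t>t_1\}$. Comparison with $X^*-M-\Xi-\chi$, for $M$ large, gives the last assertion.
\end{proof}

\subsection{The case $\beta\le\beta_c$}

Here $d_\infty\ge0$. We show that the values of $\xi^\pm$ on bounded sets are eventually forgotten.

By \eqref{A-zero}, we can fix $y_1\le y_0$ such that $c:=\cA(1+2y)|_{y=y_1}\ge1$. Let $H$ be the $C^2$ function equal to $1+2y$ on $[0,y_1]$ and solving $k\ddot H+d\dot H=c$ on $[y_1,+\infty)$. Then $\dot H>0$ and $H\ge1$. If $d_\infty>0$, then $\dot H$ is bounded. If $d_\infty=0$, then $d=O(y^{-c_0})$, so that $\dot H\asymp\ln y$ and $H\asymp\ln^2y$ at infinity. In both cases $\ddot H$ is bounded and $\dot H^2\le CH$. We fix $\mu\in(0,1)$ such that $\mu k\dot H^2\le H$ for $y\ge y_1$.

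Take $\ep$, $x_1$ and $t_1$ as in Lemma \ref{lem:short}. For $S_0\ge1$ and $t\ge t_1$, we define
$$
\Phi:=\Big(\frac{S_0}S\Big)^\mu e^{-\mu H(y)/S},\qquad S:=S_0+\ln\frac t{t_1}.
$$
For $y\ge y_1$,
$$
t\cL\Phi=\frac{\mu\Phi}S\Big(\cA H-1+\frac{H-\mu k\dot H^2}S\Big)\ge0 .
$$
For $y\le y_1$, we have $t\Phi_q=-2\mu\Phi/S$, $t\Phi_t\ge-\mu\Phi/S$ and $p|\Phi_{qq}|\le2|\Phi_q|$, so that \eqref{near} holds. Furthermore
$$
[\Phi]\le Ce^{-\mu H/S}\Big(\frac{\sqrt H}S+\frac H{S^2}\Big)\le CS_0^{-1/2}.
$$
Finally, $\Phi\to1$ uniformly on bounded sets as $S_0\to+\infty$, whereas $\Phi\to0$ as $t\to+\infty$ for fixed $S_0$.

Fix $R$ from Corollary \ref{cor:adm} with $M'=1$, and such that $|\Xi|\le\ep$. Let $\Gamma$ be the boundary of $\Omega_R\cap\{t>t_1\}$ without its part $\{q=q_0\}$. Outside a bounded subset $\Gamma_0$ of $\Gamma$, we have $\xi^-\ge x_1-\ep$ and $\xi^+\le x_0+\ep$. On $\Gamma_0$, the same holds up to an additive constant $M$. We choose $S_0$ so large that $\Phi\ge\frac12$ on $\Gamma_0$ and $[2M\Phi]\le t_1$. Corollary \ref{cor:adm} and comparison give, in $\Omega_R\cap\{t>t_1\}$,
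$$
\xi^-\ge x_1-2\ep-2M\Phi-\Xi-\chi,\qquad\xi^+\le x_0+2\ep+2M\Phi+\Xi .
$$
We take $q=q_\lambda$ and let $t\to+\infty$, then $\ep\to0$ and $x_1\to x_0$. This shows $D^\pm_\lambda(t)\to x_0$. \qed

\subsection{The case $\beta>\beta_c$}

Here $d_\infty<0$. We fix $\gamma,\vartheta\in(0,1)$ with $P(\gamma)+\vartheta<0$, and let $h(y):=y^\gamma+y^{-\vartheta/2}$. For $t\ge T\ge1$ and $N>0$, we define
$$
\Psi:=\ln\big(1+(T/t)^\vartheta h(y)\big)+N\big(1-(T/t)^\vartheta\big).
$$
Then $[\Psi]$ is bounded independently of $T$. As $y\to0$, we have $yh'/h\to-\frac\vartheta2$ and $yh''/h'\to-1-\frac\vartheta2$. Hence $\Psi$ satisfies \eqref{near} for $y\le y_1$, where $y_1\le y_0$ is small and independent of $T$ and $N$. By \eqref{A-infty} we can then fix $N$ such that $\cA h+\vartheta h\le N\vartheta$ on $[y_1,+\infty)$. By concavity of the logarithm, $\cL\Psi\ge0$ there. Notice that $\Psi\to N$ as $t\to+\infty$, uniformly for $1/t\le y\le Y$.

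We shall prove that $x_\infty$ is equal to
$$
L:=\inf_{Y>0}\ \liminf_{t\to+\infty}\ \inf_{q>q_1,\ y\le Y}(\xi^-+\chi)(t,q).
$$
By Lemma \ref{lem:short}, $L>-\infty$. Clearly $\liminf_{t\to+\infty}\xi^-(t,q)\ge L$ for all $q\ge q_\lambda$, so we may assume $L<+\infty$.

\begin{cla}\label{claim}
We have $\limsup\xi^+\le L$ as $t\to+\infty$ along the line $y=y_1$.
\end{cla}

\begin{proof}
Assume that $\liminf\xi^+>L$ along a sequence of points of this line, with times $t_n\to+\infty$.

\smallskip\noindent{\bf The excess spreads.} Let $W$ be the self-similar solution $x=t^\sigma Z(W^{1-\beta}/t)$, defined in $\mathcal W:=\{t>0,\,x>z_*t^\sigma\}$. We set
$$
u_n(t,x):=t_n^{\frac1{\beta-1}}u(t_nt,t_n^\sigma x),\qquad v_n(t,x):=t_n^\sigma\big(u_n^m(t,x)-W^m(t,x-Lt_n^{-\sigma})\big).
$$
The estimates of this step are locally uniform in $\mathcal W$. By Theorem \ref{th:1}, $u_n\to W$. Since $\frac\delta{\beta-1}>\sigma$,
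$$
\partial_t(u_n^m)=mu_n^{m-1}\big(\partial_{xx}(u_n^m)+ru_n^\beta\big)+o(t_n^{-\sigma}).
$$
Subtracting the equation for $W^m$, we get $\partial_tv_n=mu_n^{m-1}\partial_{xx}v_n+c_nv_n+o(1)$, with $c_n$ bounded.

Let $q$ be the label of the level $u(t_nt,t_n^\sigma x)$, and define $\tilde x$ by $W(t,\tilde x)=u_n(t,x)$. Then $q=t_nu_n^{1-\beta}(1+o(t_n^{-\sigma}))$, so that $X^*(t_nt,q)=t_n^\sigma\tilde x+o(1)$. By the mean value theorem,
\begin{equation}\label{dictionary}
v_n(t,x)=\big(|\partial_x(W^m)(t,x)|+o(1)\big)\big(t_n^\sigma x-X^*(t_nt,q)-L+o(1)\big).
\end{equation}
Since $t_n^\sigma x\ge x^-(t_nt,U(q))$, the definition of $L$ gives $v_n\ge-o(1)$. Our assumption gives $\liminf v_n(1,x_n)>0$ for some $x_n\to Z(y_1)$.

We now use the Harnack inequality of Krylov and Safonov \cite{KS}, \cite[Chapter VII]{Lie}. For a nonnegative solution $v$ of a uniformly parabolic linear equation with bounded coefficients and source $F$, it bounds the supremum of $v$ on an interior cylinder by $C(\inf v+\|F\|_\infty)$, the infimum being taken on a later interior cylinder. Applied to $v_n+o(1)$ along a finite chain of cylinders in $\mathcal W$, it shows that $v_n(2,\cdot)$ is bounded away from zero, for large $n$, on each compact subset of $(z_*2^\sigma,+\infty)$.

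We evaluate \eqref{dictionary} at $t=2$ and $x=t_n^{-\sigma}x^-(2t_n,U(q))$, a point located by \eqref{first}. We obtain $\Delta>0$ such that, for large $n$,
$$
\xi^-(2t_n,q)\ge L+\Delta\quad\text{when }y\text{ lies in the compact set }J:=\{y>0:\ln(1+h(y))\le2N\}.
$$

\smallskip\noindent{\bf The excess persists.} Take $T=2t_n$. For large $n$,
$$
\xi^-+\chi\ge L+\frac34\Delta-\frac\Delta{2N}\Psi\quad\text{at }t=T,\text{ for all }q>q_1 .
$$
Indeed, this has just been proved for $y\in J$. For $y\ge Y$, with $Y$ large and independent of $n$, it follows from Lemma \ref{lem:short}. For the other values of $y$, the right hand side is at most $L-\frac\Delta4$ and the definition of $L$ applies.

By Corollary \ref{cor:adm} with $R=T$, the inequality remains true for $t\ge T$, up to an error $2\sup|\Xi|$. Letting $t\to+\infty$, we find $L\ge L+\frac\Delta4-2\sup|\Xi|$. This is false for large $n$.
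\end{proof}

It remains to carry this bound to the fixed levels. Let $\ep>0$. For large $T$, let $M_T$ be the positive part of $\sup_{y\le y_1}\xi^+(T,\cdot)-L$. By \eqref{first}, $M_T=o(T^\sigma)$. On $\{t>T,\ y<y_1\}$, the function
$$
\xi:=L+2\ep+M_T(T/t)^{1/4}(2-y)
$$
satisfies \eqref{near}, and $[\xi]/p\le M_T/t\le\frac14X_q^*$. By Lemma \ref{lem:barrier} with $R=T$, $X^*+\xi+\Xi$ is an upper barrier there. For large $T$, we have $\xi^+\le\xi+\Xi$ at $t=T$, and also at $y=y_1$ by Claim \ref{claim}. Hence $\limsup_{t\to+\infty}\xi^+(t,q)\le L+3\ep$ for every $q$.

We conclude that $\xi^\pm(t,q)\to L$ for all $q\ge q_\lambda$. The limit is thus the same for all levels in $(0,\lambda]$. As $\lambda$ is arbitrary, Theorem \ref{th:2} is proved. \qed

\section{Proof of the correction due to algebraic tails}\label{s:th3}

Let $\nu:=\frac1{\alpha(\beta-1)}=\sigma\alpha_*/\alpha<\sigma$ and $\zeta:=t^{-1/2}(t+p)^{\nu-b}$. By \eqref{sizes}, $\zeta\asymp(t+p)^\nu/X^*$. For $i\ge0$,
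$$
t^\sigma(1+y)^b\zeta^i=t^{\theta_i}(1+y)^{\gamma_i},\qquad\theta_i:=\sigma-i(\sigma-\nu),\quad\gamma_i:=b+i(\nu-b).
$$
From $P(b)=\sigma-1$ and $P'(b)=1-ak_\infty$, we compute
$$
Q(i):=P(\gamma_i)-\theta_i=-1+\frac i2+\frac{2\kappa i(\kappa i-m)}{1-m^2}.
$$
Thus $Q$ is convex, negative on $[0,j)$ and positive on $(j,+\infty)$, where $j$ is given by \eqref{def:j}. With $\gamma:=\gamma_j$, we have $\theta=\theta_j=P(\gamma)$.

At $i_0:=\frac\sigma{\sigma-\nu}$ we have $\theta_{i_0}=0$ and $\gamma_{i_0}=\frac{\alpha_*}{2(\alpha-\alpha_*)}>0$. Hence $\theta$ has the sign of $i_0-j$, that is of $Q(i_0)$, that is of
$$
\gamma_{i_0}+\frac{d_\infty}{k_\infty}=\frac{\alpha_*}{2(\alpha-\alpha_*)}-\frac{\beta-\beta_c}{(\beta-1)^2}.
$$
This proves the last sentences of Theorem \ref{th:3}.

If $\theta\ge0$, then $\gamma$ lies between $b$ and $\gamma_{i_0}$, so $\gamma>0$. Then $P(\gamma)\ge P(0)$ gives $P'(\gamma)>0$. If $\theta<0$, we lower $\alpha$ to a value slightly above $\alpha_c$, which only weakens the hypothesis of $(i)$. The inequalities $\gamma>0$ and $P'(\gamma)>0$ then hold by continuity. We can therefore fix $\iota\in(0,\min(c_0,\gamma))$ with $P(\gamma-\iota)<\theta$. By \eqref{A-infty}, the functions $h_\pm:=(1+y)^\gamma\pm(1+y)^{\gamma-\iota}$ satisfy, for some $c_1>0$ and $Y>1$,
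\begin{equation}\label{hpm}
\pm(\theta h_\pm-\cA h_\pm)\ge c_1(1+y)^{\gamma-\iota}\quad\text{for }y\ge Y.
\end{equation}
We redefine $\Theta$ as $\ln(1+t)$ if $\theta=0$, and as $1-(1+t)^\theta$ if $\theta<0$. Then $0\le\Theta'\le Ct^{\theta-1}$ for all $t>0$, and $\Theta'\asymp t^{\theta-1}$ for $t\ge1$. Finally, for $B>0$, we set
$$
w:=B\zeta,\qquad F:=B^jt^\theta(1+y)^\gamma=t^\sigma(1+y)^bw^j .
$$

\begin{lem}[Unbounded perturbations]\label{lem:unbounded}
Assume that, for some $y_1\in(0,y_0]$ and $c_2>0$, a function $\xi_0$ satisfies in some $\Omega_{R_0}$
\begin{equation}\label{xi0}
\cL_1\xi_0\ge c_2t^{\theta-1}(1+y)^{\gamma-\iota},\qquad[\xi_0]\le Ct^\theta y(1+y)^{\gamma-1}.
\end{equation}
Then there is $w_0\in(0,1)$ with the following property. Given $B_0>0$, if $R$ is large, then for all $B\ge B_0$ and $M\in\R$ the function $\xi:=B^j\xi_0-Fw^{j/2}+M$ makes \eqref{barriers} an upper and a lower barrier in $\Omega_R\cap\{w<w_0\}$.
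\end{lem}

\begin{proof}
By \eqref{sizes}, $[\xi]\le C\frac y{1+y}F\le Cw^jpX_q^*$ where $w\le1$. Lemma \ref{lem:barrier} thus applies if $w_0$ is small. Since $Q(3j/2)>0$, \eqref{A-infty} gives
$$
t\cL_1(-Fw^{j/2})\ge Fw^{j/2}\big(Q(3j/2)-C(1+y)^{-\iota}\big)\quad\text{for all }y.
$$
As $\cL_1$ is superadditive, we get $t\cL_1\xi\ge c_3F\big((1+y)^{-\iota}+w^{j/2}\big)$ for small $w_0$, with $c_3>0$.

If $w\le1$ and $y>y_1$, then $1+y\le B^{-2}(t+p)^{2\sigma}\le CB^{-2}p^{2\sigma}$. Since $c_0\le\frac1{4\sigma}$, this gives $1/p\le C(B_0)R^{-1/2}(1+y)^{-c_0}$. The negative term in \eqref{key} is therefore at most
$$
\frac Ft\Big(C(B_0)R^{-1/2}(1+y)^{-c_0}+Cw^j\Big)
$$
in absolute value. This is less than $\cL_1\xi$ for $w_0$ small and then $R$ large.
\end{proof}

\subsection{Lower bound}

The lower bound in $(i)$ follows from Theorem \ref{th:2}. We prove $(ii)$, so that $\theta\ge0$.

We have $h_-(0)=0$ and $h_-'>0$ on $[0,+\infty)$. Using \eqref{A-zero}, we fix $y_1$ so small that $\cA h_--\theta h_->0$ on $(0,2y_1]$, and that $t^{1-\theta}\cL_1(-t^\theta h_-)\ge h_-'(0)/2$ for $y\le y_1$. Let $\psi$ be smooth, constant on $[0,y_1]$, zero on $[Y+1,+\infty)$, with $\psi'<0$ in between. We set
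$$
h(y):=\int_0^ye^{-K\psi}h_-'\ \le\ e^{-K\psi(y)}h_-(y).
$$
Then
$$
\cA h-\theta h\ge e^{-K\psi}\big(\cA h_--\theta h_-+Kky^2|\psi'|h_-'\big).
$$
For large $K$, by \eqref{hpm}, this exceeds a positive multiple of $(1+y)^{\gamma-\iota}$ on $[y_1,+\infty)$. Hence $\xi_0:=-t^\theta h-c_4\Theta$ satisfies \eqref{xi0} for small $c_4>0$. Lemma \ref{lem:unbounded} provides the lower barrier
$$
\underline X=X^*+B^j(t^\theta h+c_4\Theta)+Fw^{j/2}-M-\Xi-\chi\quad\text{in }\Omega_R\cap\{w<w_0\}.
$$
It satisfies $\underline X\le C(X^*+1)-M$, with $C$ independent of $B\le1$ and of large $R$.

By \eqref{left} and the hypotheses on $u_0$, a small multiple of $(1+x-x_-)^{-\alpha}$ is a stationary subsolution lying below $u$ on $[x_-,+\infty)$. Thus there is $c_5>0$ such that
$$
x^-(t,U(q))\ge c_5p^\nu-C\quad\text{in }\overline{\Omega_R}.
$$
Since $\zeta$ is bounded for $t\ge p$, we have $t\le p$ on $\{w=w_0\}$ if $B$ is small. There, $X^*\le CBp^\nu/w_0$. We fix $B$ so small that $\underline X\le c_5p^\nu+C-M$ on this set. We then fix $R$, and finally $M$ so large that $\underline X\le x^-$ on $\{w=w_0\}$ and on $\{\max(t,p)=R\}$. The domain can approach $t=0$ only with $q\to+\infty$, where nothing is required. Comparison gives $\xi^-(t,q_\lambda)\ge c_4B^j\Theta(t)-C$ for large $t$. \qed

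\subsection{Upper bound}

We first need a rough estimate, which will serve as a boundary condition.

\begin{lem}[The initial tail is negligible for small $\zeta$]\label{lem:rough}
We have $\limsup\xi^+/X^*\le0$ as $\zeta\to0$.
\end{lem}

\begin{proof}
Consider points $(t_n,q_n)$ with $\zeta_n\to0$. If $y_n$ is bounded, then $t_n\to+\infty$ and \eqref{first} applies. We may thus assume $y_n\to+\infty$, and then $q_n\to+\infty$. Let $\lambda_n:=U(q_n)$ and $X_n:=X^*(t_n,q_n)$. By Proposition \ref{prop:Z} $(iii)$,
$$
X_n^2\sim C_mt_n\lambda_n^{m-1},\qquad X_n\gg t_n^\sigma,\qquad X_n\gg q_n^\nu\sim\lambda_n^{-1/\alpha}.
$$
Fix $\ep>0$ and consider the region $\{0<t\le t_n,\ x>\ep X_n\}$. There, $u_0\le\ep_n$ with $\ep_n=o(\lambda_n)$. By \eqref{crude}, we also have $f(u)\le L_nu$ with $L_nt_n\to0$.

The function $w_n:=\big(C_mt/(x-\ep X_n)^2\big)^{\frac1{1-m}}$ solves $\partial_tw_n=\partial_{xx}(w_n^m)\ge0$. Hence $e^{L_nt}(w_n^m+\ep_n^m)^{1/m}$ is a supersolution of $\partial_tv=\partial_{xx}(v^m)+L_nv$, and it lies above $u$ in the region. At $t=t_n$, for $x\ge(1+2\ep)X_n$ and large $n$, this gives
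$$
u(t_n,x)\le\big((1+\ep)^{-\frac2{1-m}}+o(1)\big)\lambda_n<\lambda_n .
$$
Thus $\xi^+(t_n,q_n)\le2\ep X_n$.
\end{proof}

Take $y_1=y_0$ and $\xi_0:=t^\theta h_++K\Theta$. For $y\ge Y$, \eqref{xi0} follows from \eqref{hpm}. For $y\le Y$, we have $t\ge R_0/Y\ge1$ if $R_0$ is large, and \eqref{xi0} holds for large $K$. We apply Lemma \ref{lem:unbounded} with $B_0=1$ and $M=0$, which fixes $w_0$ and $R$.

For large $B$, the set $\{w\le w_0\}$ is contained in $\Omega_R$. On $\{w=w_0\}$,
$$
\xi\ge t^\sigma(1+y)^b\big(w_0^j-w_0^{3j/2}\big)\ge c_6X^*,
$$
with $c_6>0$ independent of $B$. On this set $\zeta=w_0/B$ and $X^*\ge B/C$. By Lemma \ref{lem:rough}, $\xi^+\le\xi+\Xi$ there if $B$ is large. The domain can approach $t=0$ only with $q\to+\infty$, and then $X^*\ge p^\nu/C\to+\infty$, so the swept region has no further boundary. Comparison gives $\xi^+(t,q_\lambda)\le C\Theta(t)$ for large $t$. This completes the proof of Theorem \ref{th:3}. \qed

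\section{Construction of the self-similar solutions}\label{s:construction}

We prove Proposition \ref{prop:Z}. A profile of the type $(iii)$, with two-sided bounds in place of limits, was built in \cite{AG2} by shooting in two directions. In the present variables the problem is order preserving, so that a single shooting is enough and also gives uniqueness.

\subsection{The solution with a given blow-up point}

With $S:=(1+y)Z'/Z$, equation \eqref{ode} reads
$$
Z'=\frac{SZ}{1+y},\qquad y^{2b}S'=\mathcal F(y,Z,S):=\frac{Z^2S^2(\sigma-S)}{m(1+y)}-(a+1)y^{2b-1}S+y^{2b}\frac{S(1-S)}{1+y}.
$$
We solve this system with $Z=z$ and $S=\sigma$ at $y=1/n$. Since $\mathcal F=0$ at $S=0$ and $\mathcal F<0$ at $S=\sigma$, the solution is global, with $0<S\le\sigma$ and $z\le Z\le z(1+y)^\sigma$.

Given $Y>0$, there is $K=K(Y)$ such that $\mathcal F>0$ whenever $y\le Y$, $Z\ge z$ and $S=\sigma-Kz^{-2}y^{2b-1}\ge\frac\sigma2$. Thus $S$ cannot cross this decreasing curve, and
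\begin{equation}\label{S-bound}
0\le\sigma-S\le2Kz^{-2}y^{2b-1}\quad\text{for }y\le Y.
\end{equation}
Letting $n\to+\infty$ along a subsequence, we get a solution with $Z(0)=z$ and $S>0$ that satisfies \eqref{S-bound}. The first two estimates of \eqref{Z-zero} follow, and the third one then comes from \eqref{ode}.

Let $(Z_1,S_1)$ be any solution with data $(z_1,\sigma)$ at $y=0$, and let $(Z_2,S_2)$ be the one just constructed with data $(z_2,\sigma)$. Then
$$
y^{2b}(S_1-S_2)'=-A_1(y)(S_1-S_2)+A_2(y)(Z_1-Z_2),
$$
where $A_1(0)>0$, and $A_2\ge0$ is locally bounded. Since $\int_0y^{-2b}dy=+\infty$ and $S_1-S_2$ is bounded near $0$,
$$
(S_1-S_2)(y)=\int_0^y\exp\Big(-\int_v^y\frac{A_1(s)}{s^{2b}}ds\Big)\frac{A_2(v)}{v^{2b}}(Z_1-Z_2)(v)\,dv .
$$
In particular $|S_1-S_2|(y)\le C\sup_{[0,y]}|Z_1-Z_2|$ near $0$, and Gronwall's lemma gives uniqueness. Continuity in $z$, of both $Z$ and $S$, follows by compactness. The same formula shows that $S_1\ge S_2$ as long as $Z_1\ge Z_2$. Therefore
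\begin{equation}\label{order}
Z_{z_1}/Z_{z_2}\ge z_1/z_2\quad\text{on }[0,+\infty),\text{ whenever }z_1>z_2 .
\end{equation}

\subsection{Behaviour at infinity}

Let $V:=Z^2/(my^{2b})$, $\rho:=yZ'/Z$ and $G:=\sigma-S=\sigma-(1+\frac1y)\rho$. In the variable $\eta=\ln y$,
\begin{equation}\label{system}
\dot V=2(\rho-b)V,\qquad\dot\rho=\rho\,(V\rho G-a-\rho).
\end{equation}
Set $V_*:=2(a+b)/b=C_m/m$. We shall use twice that
\begin{equation}\label{limit}
\text{if $V$ has a limit in $(0,+\infty)$, then $(V,\rho)\to(V_*,b)$.}
\end{equation}
Indeed, $\int^{+\infty}(\rho-b)d\eta$ then converges and $\dot\rho$ is bounded, so that $\rho\to b$. Next $\dot\rho$ has a limit, which must be zero, and this forces $V\to V_*$.

\medskip

\noindent{\bf Small blow-up points.} Let $\mathcal Z_-$ be the open set of those $z$ for which $V<V_*$ and $\rho<b$ at some $y$. It contains all small $z$, since $\rho(1)\le\frac\sigma2<b$ and $Z(1)\le2^\sigma z$. By \eqref{system} the two inequalities persist, so $V$ decreases, and it tends to $0$ by \eqref{limit}. Then $\dot\rho\le-\frac a2\rho$ eventually. Hence $\int^{+\infty}\rho\,d\eta<+\infty$, which means that $Z$ is bounded.

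\medskip

\noindent{\bf Large blow-up points.} Let $\mathcal Z_+$ be the open set of those $z$ for which, at some $y$ and for some $b'>b$,
\begin{equation}\label{plus}
\rho>b'\quad\text{and}\quad Vb'\big(\sigma-(1+\tfrac1y)b'\big)>a+b' .
\end{equation}
It contains all large $z$, by \eqref{S-bound} at a fixed $y>2b$. The inequalities \eqref{plus} persist, and then $\dot V\ge2(b'-b)V$. From \eqref{system} we have $G=\frac1V\big(1+\frac a\rho-\frac d{d\eta}\frac1\rho\big)$, and an integration by parts gives $\int_\eta^{+\infty}G\le C/V(\eta)$. Now
$$
\frac d{d\eta}\ln\frac Z{(1+y)^\sigma}=-\frac y{1+y}\,G\le0 .
$$
Thus $Z/(1+y)^\sigma$ decreases to a limit $\ell(z)$ for every $z$, and $\ell$ is upper semicontinuous. On $\mathcal Z_+$, the limit is positive and the convergence is locally uniform in $z$, so that $\ell$ is continuous there.

\subsection{The critical profile}

The open sets $\mathcal Z_\pm$ are nonempty and disjoint, so some $z_*$ belongs to neither. For such a value, $\dot V\ge0$ wherever $V<V_*$, and $\dot V\le0$ wherever $y>2b$ and $V>V_*/(1-2b/y)$. Hence $V$ stays in a compact subset of $(0,+\infty)$. Moreover, for large $y$, a given closed interval not containing $V_*$ can be crossed in one direction only. Therefore $V$ converges, and $(V,\rho)\to(V_*,b)$ by \eqref{limit}.

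The point $(V_*,b,0)$ is a hyperbolic equilibrium of the autonomous system satisfied by $(V,\rho,1/y)$. Indeed, one eigenvalue is $-1$ and the product of the other two is $-V_*b^2$. The convergence is thus exponential in $\eta$. Since $yZ''/Z'=V\rho G-a-1$, this proves $(iii)$.

Two such values of $z$ would give equivalent solutions at infinity, which \eqref{order} excludes. Hence $z_*$ is unique, $\mathcal Z_-=(0,z_*)$ and $\mathcal Z_+=(z_*,+\infty)$, and $(i)$ follows. By \eqref{order}, $\ell(z)/z$ is nondecreasing, so $\ell$ is increasing and unbounded on $\mathcal Z_+$. Finally $\ell(z_*)=0$, and upper semicontinuity gives continuity at $z_*$. This proves $(ii)$. \qed

\begin{thebibliography}{99}

\bibitem{Alf} M. Alfaro, {\it Slowing Allee effect versus accelerating heavy tails in monostable reaction diffusion equations}, Nonlinearity 30 (2017), 687--702.

\bibitem{AG1} M. Alfaro and T. Giletti, {\it Interplay of nonlinear diffusion, initial tails and Allee effect on the speed of invasions}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 21 (2020), 1223--1255.

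\bibitem{AG2} M. Alfaro and T. Giletti, {\it When fast diffusion and reactive growth both induce accelerating invasions}, arXiv:1809.07038.

\bibitem{AV} A. Audrito and J. L. V\'azquez, {\it The Fisher-KPP problem with doubly nonlinear ``fast'' diffusion}, Nonlinear Anal. 157 (2017), 212--248.

\bibitem{BCL} E. Bouin, J. Coville and G. Legendre, {\it Sharp exponent of acceleration in general nonlocal equations with a weak Allee effect}, arXiv:2105.09911.

\bibitem{Bra} M. Bramson, {\it Convergence of solutions of the Kolmogorov equation to travelling waves}, Mem. Amer. Math. Soc. 44 (1983), no. 285.

\bibitem{FM} P. C. Fife and J. B. McLeod, {\it The approach of solutions of nonlinear diffusion equations to travelling front solutions}, Arch. Rational Mech. Anal. 65 (1977), 335--361.

\bibitem{HR} F. Hamel and L. Roques, {\it Fast propagation for KPP equations with slowly decaying initial conditions}, J. Differential Equations 249 (2010), 1726--1745.

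\bibitem{HP} M. A. Herrero and M. Pierre, {\it The Cauchy problem for $u_t=\Delta u^m$ when $0<m<1$}, Trans. Amer. Math. Soc. 291 (1985), 145--158.

\bibitem{Kha} R. Khasminskii, {\it Stochastic Stability of Differential Equations}, 2nd ed., Springer, 2012.

\bibitem{KM} J. R. King and P. M. McCabe, {\it On the Fisher-KPP equation with fast nonlinear diffusion}, Proc. R. Soc. Lond. A 459 (2003), 2529--2546.

\bibitem{KS} N. V. Krylov and M. V. Safonov, {\it A certain property of solutions of parabolic equations with measurable coefficients}, Math. USSR-Izv. 16 (1981), 151--164.

\bibitem{Lie} G. M. Lieberman, {\it Second Order Parabolic Differential Equations}, World Scientific, 1996.

\end{thebibliography}

\end{document}
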